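# Totally geodesic submanifolds of Grassmannians and classical symmetric spaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal totally geodesic submanifolds of the real, complex and quaternionic Grassmannians of every rank, and of the other classical symmetric spaces. For each p we find the largest q for which G_p(K^{p+q}) has a maximal totally geodesic submanifold outside the standard reflective families. We give explicit lists of the maximal submanifolds for p ≤ 4, and classify all totally geodesic submanifolds for p = 3.

## 1. Introduction

### Previous results

Totally geodesic submanifolds were classified in rank one by Wolf [W]. In rank two they were classified by Chen–Nagano [CN] and Klein [K1, K2]; the paper [K1] treats G₂(ℂⁿ) and G₂(ℍⁿ).

In higher rank, Leung [L] classified the reflective submanifolds, and Berndt–Olmos [BO] classified the non-semisimple maximal ones. Ikawa–Tasaki [IT] showed that in a compact simple Lie group the maximal ones are the maximal subgroups and the Cartan embeddings. Nagatomo [N] described totally geodesic immersions into Grassmannians by representations, with an integral formula for the dimensions of the target.

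Kollross and Rodríguez-Vázquez [KR] classified, up to isometry, the maximal totally geodesic submanifolds of the exceptional spaces. They note that their method applies whenever the isometry group has rank at most eight, and that complete classifications exist only for spaces of rank less than three.

### What is new

- **Theorem 1** determines the maximal totally geodesic submanifolds of the classical spaces, with no restriction on the rank. With [W], [IT] and [KR], this covers all irreducible symmetric spaces.
- **Theorem 2** is a sharp bound for the dimension of an irreducible representation in terms of the index of its invariant Hermitian form. It gives the exact threshold mentioned in the abstract (Corollary 3) and explicit lists in ranks three and four (Corollary 4).
- **Theorem 5** classifies all totally geodesic submanifolds of G₃(ℝⁿ), G₃(ℂⁿ) and G₃(ℍⁿ), for all n.

The proof of Theorem 1 follows Dynkin's division into reducible, tensor and simple subalgebras, and uses his theorem on the simple ones. Maximal subalgebras of real simple Lie algebras were studied along these lines by Taufik [T] and Komrakov [Ko]. The geometric problem differs from theirs because compact ideals contribute nothing to the submanifold.

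## 2. Statements

### Setting

By duality we work with a Cartan decomposition 𝔤 = 𝔨 ⊕ 𝔭, with involution θ. Complete connected totally geodesic submanifolds through the origin correspond to Lie triple systems 𝔰 ⊂ 𝔭. "Maximal" means maximal among proper ones.

Put 𝔥 = [𝔰,𝔰] ⊕ 𝔰. This algebra is reductive, its centre lies in 𝔰, and it has no compact simple ideal.

We take 𝔤 from the first column of Table 1. Up to isomorphism, these are all the classical absolutely simple algebras of real rank at least two. Here we use sl(4,ℝ) ≅ so(3,3), su(2,2) ≅ so(2,4), sp(4,ℝ) ≅ so(2,3) and so\*(8) ≅ so(2,6).

The Grassmannians G_p(K^{p+q}), for K = ℝ, ℂ, ℍ, correspond to so(p,q), su(p,q), sp(p,q). The algebras sp(2n,ℝ) and sp(2n,ℂ) consist of 2n×2n matrices. We write V for the natural complex module of 𝔤.

**Table 1. The standard families.** The embeddings are the usual ones, and compact ideals are to be deleted. The parameters satisfy 0<a<n, or 0<a<p and 0<b<q. An entry occurs only when its indices make sense.

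| 𝔤 | 𝔥 |
|---|---|
| so(p,q), 2≤p≤q, p+q≥5 | so(p−1,q); so(p,q−1); so(a,b)+so(p−a,q−b); su(p/2,q/2) **unless p=q=4**; if p=q, also gl(p,ℝ) and so(p,ℂ) |
| su(p,q), 2≤p≤q, p+q≥5 | su(p−1,q); su(p,q−1); su(a,b)+su(p−a,q−b); so(p,q); sp(p/2,q/2); if p=q, also ℝ+sl(p,ℂ), sp(2p,ℝ) and so\*(2p) |
| sp(p,q), 2≤p≤q | sp(p−1,q); sp(p,q−1); sp(a,b)+sp(p−a,q−b); su(p,q); if p=q, also gl(p,ℍ) and sp(2p,ℂ) |
| sl(n,ℝ), n≥3, n≠4 | ℝ+sl(a,ℝ)+sl(n−a,ℝ); sl(n/2,ℂ); so(a,n−a); sp(n,ℝ) |
| sl(n,ℍ), n≥3 | ℝ+sl(a,ℍ)+sl(n−a,ℍ); sl(n,ℂ); sp(a,n−a); so\*(2n) |
| sp(2n,ℝ), n≥3 | sp(2a,ℝ)+sp(2n−2a,ℝ); gl(n,ℝ); su(a,n−a); sp(n,ℂ) |
| so\*(2n), n≥5 | so\*(2a)+so\*(2n−2a); gl(n/2,ℍ); su(a,n−a); so(n,ℂ) |

### Envelopes

Let V be an irreducible complex module of a real semisimple algebra 𝔥. It may carry an invariant bilinear form, an invariant Hermitian form, or an invariant antilinear map (a real or quaternionic structure). Each is unique up to a scalar, and any two determine the third.

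The *envelope* env(𝔥,V) is the subalgebra of sl(V) preserving those of the three that exist. It is a classical algebra with natural module V. If all three exist, it is as follows.

| | symmetric form | skew form |
|---|---|---|
| real | so(a,b) | sp(2k,ℝ) |
| quaternionic | so\*(2k) | sp(a,b) |

For sp(a,b) the Hermitian signature of V is (2a,2b). For sp(2k,ℝ) and so\*(2k) it is (k,k).

The envelope is computable from the highest weight; see [O], and [KVX] for a closed formula for the signature. In a tensor product, the signs of the bilinear forms multiply, as do the squares of the antilinear maps. Signatures obey

(a,b) ⊗ (c,d) = (ac+bd, ad+bc). (1)

### Dynkin's theorem

We use the following result of [D]; see also [S]. A subscript 0 denotes the trace-free or primitive part.

*Let 𝔞 ⊂ sl(V) be a complex simple irreducible subalgebra. Let 𝔠 be so(V), sp(V) or sl(V), according as V is orthogonal, symplectic or not self-dual. If 𝔞 ≠ 𝔠, then 𝔞 is maximal in 𝔠, except in the following cases, taken up to automorphisms of 𝔞. In these cases 𝔞 ⊊ 𝔩 ⊊ 𝔠.*

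- **(D1)** 𝔩 = sl(U) and V = ΛᵏU. Here (𝔞,U,k) is one of (sl_m, Λ²ℂᵐ, 2) with m≥5; (sl_m, S²ℂᵐ, 2) with m≥3; (so₁₀, ℂ¹⁶, 3); (e₆, ℂ²⁷, 2 or 4).
- **(D2)** 𝔩 = sp(U) and V = Λᵏ₀U. Here (𝔞,U,k) is one of (sl₆, Λ³ℂ⁶, 2); (sp₆, Λ³₀ℂ⁶, 2 or 3); (so₁₂, ℂ³², 2 or 3); (e₇, ℂ⁵⁶, 2, 3, 4 or 5).
- **(D3)** The inclusion 𝔞 ⊂ 𝔩 is one of:
  - sl₂ ⊂ g₂ on ℂ⁷;
  - g₂ ⊂ so₇ on Sᵏ₀ℂ⁷, with k≥2;
  - so₉ ⊂ so₁₆ on the half-spin module that remains irreducible;
  - so_{4j−1} ⊂ so_{4j} on the k-th Cartan power of a half-spin module, with j≥2, k≥1 and (j,k)≠(2,1).

We also use one consequence of Dynkin's list of all inclusions between irreducible algebras. The only algebras strictly between so₁₂ and so(Λ⁴ℂ¹²) = so₄₉₅ are the algebras sp(U), where U is one of the two half-spin modules.

### Main results

**Theorem 1.** *Let 𝔤 be as in Table 1. A Lie triple system 𝔰 is maximal if and only if 𝔥 is in Table 1, or else V is 𝔥-irreducible, 𝔥 ≠ 𝔤 = env(𝔥,V), and one of the following holds.*

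- **(T1)** *𝔥 = 𝔥₁ ⊕ 𝔥₂ and V is the tensor product of the natural modules. The 𝔥ᵢ are simple and noncompact, and both belong to the same one of the three families*

  {sl(k,ℝ), sl(k,ℍ)}, {su(a,b)}, {so(a,b), sp(a,b), sp(2k,ℝ), so\*(2k)}.

- **(T2)** *𝔥 = sl(2,ℝ)³ acts on ℂ²⊗ℂ²⊗ℂ², and 𝔤 = sp(8,ℝ).*
- **(T3)** *𝔥 is complex simple with natural module W = ℂᵏ, k≥3, and V is W⊗W̄ or W⊗W̄\*. With k± = k(k±1)/2, the inclusions are*

  sl(k,ℂ) ⊂ sl(k²,ℝ), sl(k,ℂ) ⊂ su(k₋,k₊), sp(k,ℂ) ⊂ so(k₋,k₊), so(k,ℂ) ⊂ so(k₋,k₊) (k≠4).

- **(S1)** *𝔥_ℂ is simple and (𝔥_ℂ,V) is not in (D1)–(D3).*
- **(S2)** *V = Λ⁴ℂ¹², and the inclusion is so(1,11) ⊂ so(165,330), so(3,9) ⊂ so(234,261) or so(5,7) ⊂ so(245,250).*

Every noncompact 𝔥 on this list gives a submanifold, because a semisimple subalgebra is conjugate to a θ-stable one (Karpelevich–Mostow; see [O]). As in Dynkin's theorem, (S1) is parametrized by highest weights. The special role of so₁₂ ⊂ so₄₉₅ is known from the theory of primitive subalgebras [Ko, C].

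Call a faithful irreducible module V *nonclassical* if the image of 𝔥_ℂ is none of sl(V), so(V), sp(V).

**Theorem 2.** *Let 𝔥 be semisimple without compact ideals. Let V be a nonclassical module of dimension n with an invariant Hermitian form of signature (r, n−r), where r ≤ n−r.*

*(a) We have n ≤ (r+1)(r+2)/2. Equality holds exactly for su(1,r), r≥2, acting on S²ℂ^{r+1} or its dual.*

*(b) If env(𝔥,V) = sp(p,q) with p≤q, then q ≤ p²/4+1, with exactly three exceptions:*

sp(1,2) ⊂ sp(2,5) on Λ³₀ℂ⁶; sl(3,ℍ) ⊂ sp(3,7) on Λ³ℂ⁶; su(2,4) ⊂ sp(4,6) on Λ³ℂ⁶.

**Corollary 3.** *Fix p≥2. The largest q≥p for which G_p(K^{p+q}) has a maximal totally geodesic submanifold outside Table 1 is:*

- *p(p+1)/2 for K = ℝ;*
- *p(p+1)/2+1 for K = ℂ;*
- *⌊p²/4⌋+1 for K = ℍ and p≥5, and 5, 7, 6 for K = ℍ and p = 2, 3, 4.*

**Corollary 4.** *For p≤4, the maximal totally geodesic submanifolds of the Grassmannians in Table 1 are those of Tables 1 and 2.*

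**Table 2.** The sign ⊗ denotes type (T1).

| (p,q) | ℝ | ℂ | ℍ |
|---|---|---|---|
| (2,3) | sl(2,ℝ) on S⁴ | | |
| (2,4) | | su(1,2) on S² | |
| (2,5) | | | sp(1,2) on Λ³₀ |
| (3,3) | | su(1,1)⊗su(1,2) | so(1,2)⊗sp(1,1); sp(2,ℝ)⊗so\*(6) |
| (3,4) | split g₂ | | |
| (3,5) | sl(3,ℝ), adjoint | | |
| (3,6) | so(3,ℂ), (T3) | sl(3,ℂ), (T3) | |
| (3,7) | | su(1,3) on S² | sl(3,ℍ) on Λ³ |
| (4,4) | su(1,2), adjoint; so(3,4), spin; sp(2,ℝ)⊗sp(4,ℝ) | su(1,1)⊗su(1,3); su(1,1)⊗su(2,2) | sp(1,1) on ℂ¹⁶; so(1,3)⊗sp(1,1); sp(2,ℝ)⊗so\*(8) |
| (4,5) | sl(2,ℝ) on S⁸; so(1,2)⊗so(1,2) | su(1,2)⊗su(1,2) | so(1,2)⊗sp(1,2) |
| (4,6) | so(1,4) and so(2,3), adjoint | su(1,2) on S³; su(2,2) on S²; su(1,4) and su(2,3) on Λ² | su(2,4) on Λ³ |
| (4,10) | so(1,4) on S²₀ | | |
| (4,11) | | su(1,4) on S² | |

For example, G₃(ℍ¹⁰) contains a maximal totally geodesic submanifold locally isometric to SU(6)/Sp(3). Theorem 5 is stated in Section 6.

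## 3. Proof of Theorem 1

Realize 𝔤 on a Hermitian space E over D = ℝ, ℂ or ℍ, with θX = −X\*. Either 𝔤 = sl(E), or 𝔤 is the derived algebra of the algebra preserving ⟨x,Jy⟩, where J is unitary and J² = ±1. We take J² = 1 when D = ℂ. When J is present, θ = Ad J, and 𝔭 consists of the self-adjoint maps anticommuting with J.

### 3.1. The entries of Table 1 are maximal

For each entry, 𝔰 = 𝔭^σ for an involution σ commuting with θ. Moreover 𝔤^σ is the sum of 𝔥 and an ideal contained in 𝔨. Let 𝔮 be the (−1)-eigenspace of σ.

Suppose 𝔱 ⊋ 𝔰 is a Lie triple system. Then (𝔱+[𝔱,𝔱]) ∩ 𝔮 is a nonzero θ-stable 𝔥-submodule of 𝔮. Since 𝔮 generates 𝔤, it suffices to show that every such submodule equals 𝔮.

If 𝔥 = 𝔤^σ, pass to the compact form 𝔨+i𝔭. The claim then follows because the isotropy representation of a symmetric pair of a compact simple algebra is irreducible. The cases with 𝔥 ≠ 𝔤^σ are the following.

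- For ℝ+sl(n−1,ℍ), the module 𝔮 is the sum of ℍ^{n−1} and its dual. These are irreducible, inequivalent and exchanged by θ.
- For sp(p−1,q), sp(p,q−1) and so\*(2n−2), it is the natural module.
- For sl(2,ℝ)+so\*(2n−4), it is ℂ²⊗ℂ^{2n−4}, which is quaternionic.
- For the first three entries of su(p,q), it is ℂᵏ⊗(ℂˡ)\*, with k+l≥5.
- For sl(k,ℂ) in sl(2k,ℝ) or sl(k,ℍ), it is W⊗W̄\*, with W = ℂᵏ and k≥3.
- For su(a,b), with k = a+b≥3, it is Λ²ℂᵏ if 𝔤_ℂ is orthogonal and S²ℂᵏ if 𝔤_ℂ is symplectic.

In the last five cases 𝔮 is an irreducible complex module regarded as a real one. It is therefore irreducible over ℝ unless it has a real structure. This happens only for Λ²ℂ⁴ and su(2,2) ⊂ so(4,4). That case is not maximal, because su(2,2) = spin(2,4) ⊂ spin(3,4) ⊂ so(4,4).

### 3.2. Reduction to irreducible modules

Let 𝔰 be maximal and not in Table 1. Then it is contained in no entry of the table, nor in su(2,2) ⊂ so(4,4). Let A be the commutant of 𝔰 in End_D(E). It is stable under adjoints and, if J is present, under Ad J.

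Suppose A contains a nonscalar self-adjoint element T. If 𝔤 = sl(E), the eigenspaces of T place 𝔰 in a block-diagonal entry. Otherwise we may take TJ = ±JT.

If some such T commutes with J, then E splits orthogonally into two subspaces invariant under J and 𝔰. This again places 𝔰 in a block-diagonal entry. (If J is scalar on one summand, then 𝔰 annihilates that summand, and lies in the entry of signature (p−1,q) or (p,q−1).)

If no such T commutes with J, then T² is scalar. The two eigenspaces of T are isotropic and exchanged by J. So 𝔰 lies in the entry of general linear type.

All these possibilities are excluded, so the self-adjoint elements of A are real scalars. For D = ℂ this gives A = ℂ.

If D = ℝ or ℍ and A ≠ ℝ, there is a skew-adjoint I ∈ A with I² = −1. When J is present we may take IJ = ±JI. Up to its centre, the centralizer of I in 𝔤 is complex special linear if J is absent, pseudo-unitary if IJ = JI, and complex orthogonal or symplectic if IJ = −JI. These cases are excluded too.

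Thus A is the centre of D. Hence V is 𝔥-irreducible, and 𝔥 is semisimple.

Finally, suppose env(𝔥,V) ≠ 𝔤. Then 𝔤_ℂ = sl(V) and 𝔥 preserves a bilinear form. By uniqueness of this form, the envelope is a θ-stable real form of so(V) or sp(V). These are the remaining entries of Table 1. Therefore env(𝔥,V) = 𝔤.

### 3.3. The case where 𝔥_ℂ is not simple

**Necessity.** If 𝔥 is not simple, write 𝔥 = 𝔥₁⊕𝔥₂ with 𝔥₁ simple, and put 𝔞ᵢ = (𝔥ᵢ)_ℂ. If 𝔥 is simple, let 𝔞₁ and 𝔞₂ be the two ideals of 𝔥_ℂ. In both cases V = V₁⊗V₂.

Let 𝔩₁ be the centralizer of 𝔞₂ in 𝔤_ℂ, and 𝔩₂ that of 𝔞₁. If 𝔤_ℂ = sl(V), then 𝔩ᵢ = sl(Vᵢ). Otherwise 𝔩ᵢ is so(Vᵢ) or sp(Vᵢ).

The proper subalgebra 𝔩 = 𝔩₁⊕𝔩₂ is stable under θ and under the conjugation defining 𝔤. Maximality gives 𝔩∩𝔭 = 𝔰, so 𝔥 is an ideal of 𝔩∩𝔤. The complementary ideal centralizes 𝔥, so it vanishes by Schur's lemma. Hence 𝔞ᵢ = 𝔩ᵢ.

The module V has an invariant Hermitian form or antilinear map. If 𝔥 is simple, this forces V = W⊗W̄\* or V = W⊗W̄, which is (T3). In the Hermitian case θ acts by exchanging the tensor factors, so the signature is (k₋,k₊).

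If 𝔥 is not simple, each Vᵢ inherits the invariant structures of V. So 𝔥₁ and 𝔥₂ lie in the same family in (T1), and 𝔥₂ is simple unless it is so(2,2). In that event, repeat the argument with one ideal of so(2,2) in the role of 𝔥₁. Its complement is not simple, so it must again be so(2,2). This gives (T2).

**Sufficiency.** Write 𝔥_ℂ = 𝔩₁⊕𝔩₂, grouping (T2) as sp₂⊕so₄. It suffices to show that a θ-stable subalgebra 𝔪 ⊋ 𝔥_ℂ equals 𝔤_ℂ.

If 𝔤_ℂ = sl(V), the complement 𝔩₁⊗𝔩₂ of 𝔥_ℂ is irreducible, and we are done.

Otherwise write End Vᵢ = 𝔩ᵢ⊕ℂ⊕Pᵢ, where Pᵢ consists of the trace-free maps that are self-adjoint for the bilinear form. The module Pᵢ is zero if dim Vᵢ = 2. Otherwise it is irreducible and does not occur in 𝔩ᵢ. We have

𝔤_ℂ = 𝔥_ℂ ⊕ M₁ ⊕ M₂, where M₁ = 𝔩₁⊗P₂ and M₂ = P₁⊗𝔩₂.

The modules M₁ and M₂ have no common constituent. Each nonzero Mᵢ is irreducible, except when 𝔥ᵢ = so(1,3). In that case it has two inequivalent constituents, which θ exchanges.

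So 𝔪 contains a nonzero Mᵢ, say M₁. If M₂ ≠ 0, choose a ∈ 𝔩₁ with a² nonscalar, and x,y ∈ P₂ with [x,y] ≠ 0. Then

[a⊗x, a⊗y] = a²⊗[x,y]

has a nonzero M₂-component. Hence 𝔪 = 𝔤_ℂ.

### 3.4. The case where 𝔞 = 𝔥_ℂ is simple

Outside (D1)–(D3), 𝔞 is maximal in 𝔤_ℂ, so 𝔰 is maximal. In the remaining cases, let 𝔩 be Dynkin's intermediate algebra.

The compact form [𝔰,𝔰]+i𝔰 of 𝔞 lies in a compact form of 𝔩, which preserves an inner product on V. By Schur's lemma this inner product is proportional to the given one. So 𝔩 is stable under adjoints.

If 𝔩 is also θ-stable, then 𝔩∩𝔤 is a θ-stable real form of 𝔩. It is simple and noncompact, hence generated by 𝔩∩𝔭. Thus 𝔰 ⊊ 𝔩∩𝔭 ⊊ 𝔭, and 𝔰 is not maximal. It remains to decide when 𝔩 is θ-stable.

In (D1), 𝔤_ℂ = sl(V), and twisting by θ takes U to U or U\*. So θ|𝔞 extends to an automorphism of sl(U). Since exterior powers commute with duals, it extends further to an automorphism α of sl(V) preserving 𝔩. Now α⁻¹θ fixes 𝔞 pointwise. It is inner because V is not self-dual, and so it is trivial by Schur's lemma. Thus 𝔩 is θ-stable.

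In (D2) and (D3), θ is conjugation by J. By Schur's lemma, 𝔩 is θ-stable whenever θ|𝔞 extends to an inner automorphism of 𝔩. This holds in (D3), where 𝔞 has no outer automorphisms. It holds in (D2) whenever θ fixes the class of U, because an intertwiner can be rescaled to lie in Sp(U).

The only case left is 𝔞 = so₁₂ with θ|𝔞 outer, that is, 𝔥 = so(a,12−a) with a odd. The module for k=3 has highest weight ω₃+ω₅ or ω₃+ω₆. It is not fixed by θ, so it does not occur. For k=2 we have V = Λ⁴ℂ¹². No intermediate sp(U) is θ-stable, since its automorphisms are inner while θ exchanges the two half-spin modules. So 𝔰 is maximal. Expanding Λ⁴(ℝᵃ⊕ℝ^{12−a}) gives the signatures in (S2). ∎

## 4. Proof of Theorem 2

### 4.1. Tools

Give V an inner product for which 𝔰 acts by self-adjoint maps. After scaling, the invariant form is ⟨x,εy⟩, where ε² = 1 and ε anticommutes with 𝔰. The eigenspaces of ε have dimensions r and n−r.

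For X ∈ 𝔰, let N be the number of positive eigenvalues of X on V, counted with multiplicity. Since X exchanges the eigenspaces of ε,

N ≤ r, and n = 2r if X is invertible. (2)

**Lemma.** *If 𝔥_ℂ is simple, then n ≤ κr, where κ = 2 dim 𝔥 / dim 𝔰.*

*Proof.* Take bases Xᵢ of 𝔰 and Yⱼ of [𝔰,𝔰], orthonormal for the Killing form and its negative respectively. The Casimir operator ΣXᵢ² − ΣYⱼ² is a scalar γ>0. Since −ΣYⱼ² ≥ 0, we have ΣXᵢ² ≤ γ.

The trace form of V is proportional to the Killing form, so tr Xᵢ² = γn/dim 𝔥. Each eigenspace of ε contributes half of this trace. Taking the trace of ΣXᵢ² on the smaller eigenspace gives γn dim 𝔰/(2 dim 𝔥) ≤ γr. ∎

With m = a+b, the values of κ are as follows.

| so(a,b) | su(a,b) | sp(a,b) | sl(m,ℍ), so\*(2m) | split | exceptional |
|---|---|---|---|---|---|
| m(m−1)/(ab) | (m²−1)/(ab) | m(2m+1)/(2ab) | (4m−2)/(m−1) | <4 | ≤13/2, and <5 for e₇ |

The short lists of small modules used below follow from Weyl's dimension formula. Their signatures follow by restriction to [𝔰,𝔰]. For tensor modules this amounts to expanding symmetric and exterior powers of the two eigenspaces of ε on the natural module. Table 3 lists all nonclassical modules with an invariant Hermitian form, n≤14 and 𝔥_ℂ simple, up to duality.

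**Table 3.**

| 𝔥 | modules and signatures |
|---|---|
| sl(2,ℝ) | S^{n−1}, n≥4: (⌊n/2⌋,⌈n/2⌉) |
| sl(3,ℝ) | adjoint: (3,5) |
| su(1,2) | S²: (2,4); adjoint: (4,4); S³: (4,6) |
| su(1,3), su(2,2) | S²: (3,7), (4,6) respectively |
| su(1,4), su(2,3) | Λ²: (4,6) |
| so(1,4), so(2,3) | adjoint: (4,6); S²₀: (4,10), (6,8) respectively |
| so(a,7−a) | spin: (4,4) |
| sp(1,2), sp(6,ℝ) | Λ²₀: (6,8); Λ³₀: (4,10), (7,7) respectively |
| split g₂ | ℂ⁷: (3,4); adjoint: (6,8) |

We also need Λ³ℂ⁶. Its signature is (6,14) for sl(3,ℍ), (8,12) for su(2,4), and (10,10) for the other noncompact real forms of sl₆.

### 4.2. Proof of (a)

Assume n ≥ (r+1)(r+2)/2. Then

n ≤ cr implies r < 2c−3. (3)

We show that only the stated equality case can occur.

**The algebra 𝔥 is not simple.** Then V = V₁⊗V₂, with indefinite factors of dimensions n₁ and n₂. For positive integers, xy ≥ x+y−1. So (1) gives r ≥ n₁+n₂−2. Hence n ≤ (r+2)²/4, a contradiction.

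**The algebra 𝔥 is complex simple.** Then n = k² and r = k(k−1)/2. The case k=2 is classical. For k≥3 we have r≥3 and n≤3r, contradicting (3).

**The algebra sl(2,ℝ).** Here n≤2r+1. This forces n=3, which is classical.

**The algebras su(a,b) and sl(m,ℝ), with m≥3.** Choose X conjugate to diag(1,−1,0,…,0).

A nonzero weight pairs positively with at least m−1 of the m(m−1) roots. So at least a fraction 1/m of its Weyl orbit is positive on X.

The zero weight space is spanned by the images of the weight spaces of the simple roots. Its dimension is therefore at most m−1 times the multiplicity of a root. Exactly 2m−3 roots are positive on X, and m²−1 ≤ m(2m−3). Grouping the zero weight with the roots, we obtain n ≤ mN. By (3), r<2m−3.

A weight with at least three distinct coordinates has at least m(m−1) conjugates, and pairs positively with at least 2m−3 roots. Its orbit would give N≥2m−3. So V has no such weight, and its highest weight is kωᵢ. If k≥2, the weight kωᵢ−αᵢ has at least three distinct coordinates unless k=2 and i ∈ {1,m−1}. Up to duality, three cases remain.

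- *V = Λᵏ with 3≤k≤m/2.* Here N = C(m−2,k−1) ≥ 2m−6, where C denotes the binomial coefficient. Also n/N = m(m−1)/(k(m−k)) ≤ 2(m−1)/3. This contradicts (3).
- *V = Λ² with m≥5.* Our assumption requires r≤m−2. A Hermitian form exists only for su(a,b), and its signature is (ab, C(a,2)+C(b,2)). Both entries exceed m−2.
- *V = S².* Our assumption requires r≤m−1. Again 𝔥 = su(a,b), and the signature is (ab, C(a+1,2)+C(b+1,2)). So {a,b} = {1,m−1}, and equality holds in (a).

**The algebras so(a,b), with m≥5.** For m=6, only so(1,5) has not been treated. Put ℓ = ⌊m/2⌋, and choose X so that a weight μ takes the value μ₁ on X.

If V is spinorial, X is invertible, contradicting (2) and (3). So the highest weight λ has integer coordinates. Since κ≤m, we have r<2m−3.

Suppose λ₁≥2 and λ≠(2,0,…,0). Recall that every dominant weight below λ is a weight of V. Omitting trailing zeros, V therefore has the following weights:

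- if m is odd: (2,1), (1,1) and (1);
- if m is even: either (2,1) and (1), or (2,1,1) and (2).

All their signed permutations are weights too. For so(1,5) this uses λ₃=0, which the Hermitian form requires.

The signed permutations of (2,1), or of (2,1,1), contribute at least 4ℓ−4 to N. Those of (1,1) contribute at least 2. Those of (1), or of (2), contribute 1. In every case N≥2m−3, a contradiction.

The modules left are S²₀, the Λᵏ with 2≤k<m/2, and the halves of Λ^{m/2} with m≥8. For S²₀ we have N = m−1 and n = m(m+1)/2−1, which is too small. The two calculations above exclude the Λᵏ. For a half of Λ^{m/2} we have n<4N and N≥10, contradicting (3).

**The algebras sp(a,b) and sp(2m,ℝ), with m≥3.** Choose X so that μ takes the value μ₁+μ₂ on X. Every nonclassical module has ω₂ or ω₃ as a weight. Their orbits contribute to N, respectively,

4m−7 and (m−2)(4m−10). (4)

For m≥4 both numbers exceed 2m, whereas the Lemma and (3) give r≤2m.

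For m=3 we get r≤7 and n≤36. The modules are Λ²₀, Λ³₀ and the adjoint module, which has r≥8. By Table 3, none satisfies our assumption.

**The remaining algebras.** We apply the Lemma and (3).

- For sl(m,ℍ) with m≥3, we get n≤30, and V must be self-dual. This leaves Λ³ℂ⁶, with r=6 and n=20<28.
- For so\*(2m) with m≥5, we get r≤5 and n≤22. This leaves the half-spin modules of so\*(10), which have r=6.
- For g₂, we get r≤4 and n<16. Table 3 excludes both modules.
- For the other exceptional algebras, we get r≤9 and n≤58. The possible signatures are (12,14) and (10,16) for n=26; (12,15) and (11,16) for n=27; (24,28) and (16,36) for n=52; and (28,28) and (24,32) for n=56. All have r≥10.

This proves (a).

### 4.3. Proof of (b)

Now r=2p and n=2(p+q). Assume q>p²/4+1. Then p<q and n/r>r/8+1, so

n ≤ cr implies r < 8(c−1) and n < 8c(c−1). (5)

Suppose 𝔥 is not simple. By (1), neither tensor factor has a signature with equal entries. Their envelopes are therefore so(a,b) and sp(c,d). Then p+q = (a+b)(c+d) and p ≥ a+b+c+d−2. This gives p+q ≤ (p+2)²/4, a contradiction.

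If 𝔥 is complex simple, any invariant bilinear form on W⊗W̄\* is symmetric. So 𝔥_ℂ is simple, and we go through the algebras that have symplectic modules.

**The algebras so(a,b), including m=3 and m=5.** A symplectic module is spinorial. So p=q by (2), a contradiction.

**The algebras so\*(2m) with m≥6, and the forms of e₇.** Here κ<5, so n<160. The only symplectic modules in this range are the half-spin modules of so\*(12) and ℂ⁵⁶. Those with p<q give (p,q) = (6,10) and (12,16), which satisfy the bound.

**The forms of sl_m.** Here m≡2 mod 4 and m≥6. The highest weight is self-dual, with an odd coefficient at ω_{m/2}. Since κ≤m+1, we have n<8m(m+1). This leaves Λ³ℂ⁶ and Λ⁵ℂ¹⁰.

The first gives two of the stated exceptions. The second has n=252. For sl(5,ℍ) it violates (5) with c=κ=9/2. For the other forms N=70, so it violates (5) with c=18/5.

**The algebras sp(a,b), with m≥3.** All weights have odd coordinate sum. So zero is not a weight, while ω₁ and ω₃ are weights.

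A weight with j nonzero coordinates pairs positively with at least 2j(m−j)+j(j−1)/2 of the 2m(m−1) short roots. This expression is concave in j, so its minimum is at j=1 or j=m. With X as in (4), we obtain n ≤ max(m,4)N.

For m≥5, (5) gives r<8m−8. But N ≥ 2+(m−2)(4m−10) ≥ 8m−8, a contradiction.

For m=3 or 4, (5) gives n<96. For m=3 the modules have dimensions 14, 56 and 64, with (p,q) = (2,5), (12,16) and (16,16). For m=4 the module has dimension 48, with (p,q) = (10,14) or (12,12). Only (2,5) violates the bound.

The three exceptional modules are symplectic and have signatures with unequal entries, so their envelopes are as stated. ∎

## 5. Proofs of the corollaries

By Theorem 1, a maximal submanifold outside Table 1 comes from a nonclassical module. Theorem 2 gives the upper bounds in Corollary 3. For K=ℝ, note that the equality case of (a) is not self-dual.

By Theorem 1 again, the bounds are attained:

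- over ℝ by so(1,p) on S²₀, which is of type (T3) for p=3 and (S1) otherwise;
- over ℂ by su(1,p) on S²;
- over ℍ by the three exceptions for p≤4, and by so(1,⌈p/2⌉)⊗sp(1,⌊p/2⌋) for p≥5.

For Corollary 4, the tensor entries follow from (1) and (T3). Consider the entries with 𝔥_ℂ simple.

Over ℝ and ℂ, Theorem 2(a) gives n≤14, except for su(1,4) on S². Over ℍ, Theorem 2(b) gives n≤20. The nonclassical symplectic modules with 14<n≤20 are those of sl₂, the modules of so₅ of dimensions 16 and 20, and Λ³ℂ⁶. The two so₅-modules have r=n/2, and are quaternionic for sp(1,1) and real for so(2,3).

Now read off the envelopes, using Table 3. We discard the even-dimensional modules of sl(2,ℝ), whose envelope is sp(n,ℝ). We also discard the spin modules of so(1,6) and so(2,5), whose envelope is so\*(8). The only Dynkin exception that appears is sl₂ on ℂ⁷. What remains is Table 2. ∎

## 6. All totally geodesic submanifolds in rank three

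Call a real reductive algebra 𝔥 with involution θ *admissible* if it has no compact simple ideal, θ is −1 on its centre, and θ is a Cartan involution on its derived algebra. Let 𝔰 be the (−1)-eigenspace of θ.

A *graded K-module* is an 𝔥-module E₊⊕E₋ over K in which 𝔰 exchanges the summands and the centre acts diagonalizably with real eigenvalues. A *block* is a graded module that is irreducible as a graded module. Its signature is (dim E₊, dim E₋).

A complex block has *type* ℝ or ℍ if it has an invariant real or quaternionic structure preserving the grading. Otherwise it has type ℂ. The usual Frobenius–Schur correspondence gives the real and quaternionic blocks from the complex ones, taken up to conjugation. A complex block of signature (a,b) gives the following signatures.

| type | real block | quaternionic block |
|---|---|---|
| ℝ | (a,b) | (a,b) |
| ℂ | (2a,2b) | (a,b) |
| ℍ | (2a,2b) | (a/2,b/2) |

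**Theorem 5.** *Lie triple systems of G_p(K^{p+q}), up to the action of U(p,K)×U(q,K), correspond bijectively to isomorphism classes of triples (𝔥,θ,E). Here (𝔥,θ) is admissible and E is a faithful graded K-module of signature (p,q). The module E is a direct sum of blocks, unique up to isomorphism and order.*

*If p≤3, then E has at most three nontrivial blocks. Each comes from an entry of Table 4 or 5, with either grading, by pullback along a θ-equivariant surjection from 𝔥. Conversely, every faithful sum of such blocks and trivial blocks, of total signature (p,q), gives a Lie triple system.*

The first paragraph is the standard representation-theoretic description; compare [N]. The new content is the explicit list.

**Table 4. Complex blocks that are irreducible as modules.** Here 1≤a≤3 and a≤b.

| type | algebra, module and signature |
|---|---|
| ℝ | so(a,b), a+b≥3: (a,b). sl(2,ℝ) on S⁴: (2,3). sl(2,ℝ) on S⁶ and split g₂: (3,4). sl(3,ℝ), adjoint: (3,5). so(3,ℂ) as in (T3): (3,6). |
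| ℂ | su(a,b): (a,b). sp(4,ℝ) and sl(2,ℝ) on S³: (2,2). su(1,2) on S²: (2,4). sp(6,ℝ), so\*(6), sl(2,ℝ) on S⁵, su(1,1)⊗su(1,2) and su(1,1)⊗so(1,2): (3,3). sl(3,ℂ) on W⊗W̄\*: (3,6). su(1,3) on S²: (3,7). |
| ℍ | sp(a,b): (2a,2b). sp(1,2) on Λ³₀: (4,10). so(1,2)⊗sp(1,1) and sp(2,ℝ)⊗so\*(6): (6,6). sl(3,ℍ) on Λ³: (6,14). |

**Table 5. Complex blocks W⊕W^θ, of signature (dim W, dim W).** Here W^θ is W twisted by θ, and the table gives the action on W. The symbol "ℝ+" adjoins the real scalars, and "[ℝ+]" means that this is optional.

| type | algebra acting on W |
|---|---|
| ℝ | ℝ on ℂ; ℝ+sl(2,ℝ); ℝ+so(1,2); [ℝ+]sl(3,ℝ); so(3,ℂ) |
| ℂ | ℝ+sl(2,ℂ); ℝ+so(3,ℂ); ℝ+su(1,2); [ℝ+]sl(3,ℂ) |
| ℍ, with W quaternionic | ℝ+sp(1,1); [ℝ+]sl(2,ℍ); ℝ+sp(1,2); ℝ+so\*(6); [ℝ+]sl(3,ℍ) |
| ℍ, with W symplectic | sp(2k,ℂ), k≤3; sl(2,ℂ) on S³, on S⁵, and on ℂ² tensored with the conjugate of S²; sl(2,ℂ)⊗so(3,ℂ); sl(2,ℝ)⊗so(3,ℂ); sl(2,ℂ)⊗so(1,2) |

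In both tables, an algebra with no module named acts on its natural module, and ⊗ denotes the tensor product of natural modules.

*Proof.* A Lie triple system makes K^p⊕K^q a faithful graded module.

Conversely, take a graded module, complexified if K=ℝ. The exponentials of [𝔰,𝔰]+i𝔰, the grading operator ε, the unit complex scalars and the real or quaternionic structure generate a relatively compact group. Averaging over its closure gives an inner product in which E₊ ⊥ E₋ and 𝔰 is self-adjoint. This realizes 𝔰 as a Lie triple system and proves complete reducibility.

The unitary part of an isomorphism of graded modules is again an isomorphism. This gives the congruence statement.

A nontrivial block meets both E₊ and E₋, so there are at most p of them. Let r be the smaller entry of the signature of a complex block. For p≤3, it remains to list the complex blocks with r≤3, and those of type ℍ with r≤6. We replace 𝔥 by its image.

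*Irreducible modules.* The centre acts by scalars and exchanges the summands, so it is zero. The type is ℝ for envelope so(a,b), ℍ for envelope sp(a,b), and ℂ otherwise. The classical modules give the classical entries of Table 4.

A nonclassical module with r≤3 has n≤10 by Theorem 2(a). If 𝔥_ℂ is simple, we read it off from Table 3. If 𝔥 is complex simple, then k(k−1)/2≤3, so k=3. If 𝔥 is not simple, then n₁+n₂−2≤3, so the factors have dimensions 2 and 3. These are the listed entries with r≤3.

For type ℍ with r≤6, Theorem 2(b) leaves two of its exceptions and modules of dimension 4, 8 or 12. Table 3 has no quaternionic symplectic module of these dimensions. So 𝔥 is not simple, and the module has a quaternionic tensor factor of dimension at most 6.

The irreducible semisimple complex linear algebras in dimension k≤6 are

sl_k, so_k, sp_k, sl₂ on S^{k−1}, sl₃ on S², sl₂⊗sl₃, sl₂⊗so₃. (6)

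Their quaternionic real forms without compact ideals are

sl(2,ℍ), sp(1,1), sl(3,ℍ), sp(1,2), so\*(6). (7)

One tensor factor must be orthogonal and the other symplectic. This gives the two entries of signature (6,6).

*Reducible modules.* Such a block is W⊕εW, where W is irreducible and not isomorphic to εW = W^θ. Conversely, every such W gives a block. Since W^θ ≅ W̄\*, the condition says that W has no invariant Hermitian form. The centre acts on W by real scalars.

An invariant antiunitary map j preserving the grading either preserves W or exchanges W and εW. In the first case it is a real or quaternionic structure on W. In the second case ⟨εjx,y⟩ is an invariant bilinear form on W, which is symmetric if j²=1 and skew if j²=−1. Both constructions can be reversed.

We therefore need all W of dimension at most 3, and the quaternionic or symplectic W of dimension 4 or 6.

In dimension at most 3, the semisimple part is 0, sl(2,ℝ), sl(2,ℂ), so(1,2), so(3,ℂ), sl(3,ℝ), su(1,2) or sl(3,ℂ). The quaternionic cases are those in (7). In both lists, the real scalars must be present when the semisimple part preserves a Hermitian form, and are optional otherwise.

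In the symplectic case there is no centre. By (6), the complex span of 𝔥 is sp_k, sl₂ or sl₂⊗so₃. At least one ideal of 𝔥 must be complex, since otherwise W has a Hermitian form. This gives the last row of Table 5. ∎

**Remark.** For p=2, Theorem 5 recovers the types in [K1] and corrects one maximality statement in the arXiv version. The sphere of type (ℙ, φ=arctan ½, (S³)) is listed there as maximal in G₂(ℍ⁶). It is the sum of the quaternionic blocks of signatures (1,3) and (1,1) of so(1,3) ≅ sp(2,ℂ). It therefore lies in ℍP³×ℍP¹ and is not maximal.
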